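\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathcal Z}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}[1]{\textit{\textbf{#1}}}

\title{\textbf{Extreme Points of Monotone Marginals\\ in Any Dimension and under Any Number of Constraints}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the monotone one-dimensional marginals of a function from $[0,1]^n$ to $[0,1]$ to be an extreme point under $m$ linear constraints. The conditions hold for all $n$ and $m$, whereas Yang and Yang (2025) obtained such conditions for $n=2$ and $m\le 1$. Every extreme point comes from a monotone function that is deterministic outside finitely many boxes and constant between cuts of these boxes, with at most $m$ boxes and cuts in total. The monotone function is unique when $m\le 2$. Both bounds are sharp. We apply the results to public goods, mechanism anti-equivalence, and private private information with any number of agents.
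\end{abstract}

\section{Introduction}

In a Bayesian design problem, payoffs often depend on an allocation rule only through its interim probabilities. Incentives make these probabilities monotone, and budgets, quotas and Bayes plausibility add linear constraints. Since the work of Kleiner, Moldovanu, and Strack (2021), such problems have been studied through the extreme points of the feasible set.

Yang and Yang (2025), henceforth YY, develop this approach for $n$ asymmetric agents and a binary decision. They show that under $m$ constraints, every extreme point comes from a mixture of $m+1$ nested upward-closed sets. This condition is only necessary, and it says little about where randomization occurs. Their sharpest results concern two agents. Without constraints, the extreme points are exactly the marginals of upward-closed sets. With one constraint, randomization is confined to one rectangle, and the monotone allocation rule is unique. The proof of the rectangle theorem rests on a majorization relation between one marginal and the conjugate of the other, which is specific to two dimensions.

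This paper removes the restrictions on both $n$ and $m$.

\paragraph{Abstract Results.}
A \df{pooling box} is a product of maximal intervals on which the marginals are constant. Our main result (Theorem~\ref{thm:main}) says that a tuple of marginals is an extreme point if and only if it comes from a monotone function with three properties. The function randomizes on finitely many pooling boxes. Its deterministic part is separated, with arbitrarily small error, by an additive score that vanishes on those boxes. Finally, the binding constraints detect every change of the marginals that can be made within the boxes. The number of pooling boxes involved is at most
\[
N(n,m):=\prod_{j=0}^{n-1}\left\lceil\frac{m+j}{n}\right\rceil ,
\]
and this bound is attained. The monotone function is unique in every dimension if $m\le2$. Uniqueness can fail whenever $m\ge3$ and $n\ge2$.

The number $N(n,m)$ can be as large as $2^{m-1}$, but there is always a simple implementation. Our second result (Theorem~\ref{thm:cuts}) shows that the $m+1$ nested sets can be chosen to differ only on grids inside incomparable boxes, where
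\[
(\text{number of boxes})+(\text{number of cuts that form the grids})\le m .
\]
For $n=2$ and $m=1$, this is the rectangle of YY.

Both results follow from a \df{pooling principle} (Theorem~\ref{thm:pool}), which holds for any convex set that is closed under majorization. At an extreme point, monotonicity restricts a perturbation only by requiring it to be constant wherever the original function is constant.

\paragraph{Economic Applications.}
Our first application is Bayesian public good provision with $n$ agents. Every extreme profile of interim utilities is attained by a rule that randomizes on at most one box, and each additional constraint costs at most one more box or cut.

Our second application is mechanism anti-equivalence with any number of agents and alternatives. An extreme interim allocation has a unique ex-post implementation. Under $m$ constraints, an agent can face a nontrivial lottery only on $m$ intervals of types.

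Our last application is private private information. With any number of receivers, every extreme profile of belief quantiles arises from a Blackwell-Pareto optimal structure by pooling one interval of one receiver's signals.

\subsection{Related Literature}

The closest work is YY. Our Theorems~\ref{thm:main} and~\ref{thm:cuts} strengthen their Theorem~2 and extend their Theorems~3 and~4 and their Proposition~4 to all $n$ and $m$. Like them, we use the monotone rationalization theorem of Gutmann, Kemperman, Reeds, and Shepp (1991).

Kleiner, Moldovanu, and Strack (2021) find the extreme points of the monotone functions majorized by a fixed function. Nikzad (2023) and Candogan and Strack (2023) add linear constraints to such majorization sets. The two one-dimensional perturbations in our proof of the pooling principle are of the kind used in these papers. Andreyanov, Krasikov, and Suzdaltsev (2026) characterize the extreme reduced forms of single-object auctions with any number of bidders and show that each is induced by a unique allocation. Their feasible set differs from ours, and their characterization has no side constraints. The passage from constrained extreme points to finite-dimensional faces goes back to Dubins (1962); see also Henrion, Kru\v z\'ik, and Weis (2026).

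Our score condition comes from mathematical tomography. Fishburn, Lagarias, Reeds, and Shepp (1990) show that additive sets are determined by their marginals, and Kemperman (1991) shows that the converse fails for $n\ge3$. Kellerer (1993) obtains a characterization by enlarging the additive functions through a limiting procedure. Lemma~\ref{lem:score} follows Kellerer's idea, with monotone scores and a region of ties. He, Sandomirskiy, and Tamuz (2024) connect these sets to information design, and the garbling in Lemma~\ref{lem:garble} is familiar from that setting.

Section~\ref{sec:F} fixes notation and treats monotone functions. Section~\ref{sec:Q} states the main results, Section~\ref{sec:app} gives the applications, and Section~\ref{sec:con} concludes. Appendix~\ref{app:proofs} contains the proofs. Appendix~\ref{app:more} shows that the score condition cannot be replaced by closed conditions.

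\section{Multidimensional Monotone Functions}\label{sec:F}

Let $X:=(0,1)^n$, with the componentwise order and Lebesgue measure $|\cdot|$. All functions are measurable, and we identify functions, and sets, that agree almost everywhere. Let $\F$ be the set of monotone (that is, nondecreasing) functions $f:X\to[0,1]$. It suffices to check monotonicity on a set $\Omega$ of full measure, because $x\mapsto\sup\{f(y):y\in\Omega,\ y\le x\}$ is then a monotone version of $f$. A set $A$ is an \df{up-set} if $\1_A\in\F$.

For a point $y$ of a convex set $\K$, the \df{perturbation space}
\[
T_\K(y):=\{v:\ y\pm\eps v\in\K\text{ for some }\eps>0\}
\]
is a vector space. Throughout, $\overline\K$ denotes the subset of $\K$ defined by $m$ constraints, each of the form $\Psi^j(y)\le\eta^j$ or $\Psi^j(y)=\eta^j$ with $\Psi^j$ linear. We say that \df{the binding constraints are injective} on a vector space if no nonzero element of it is annihilated by every $\Psi^j$ with $\Psi^j(y)=\eta^j$.

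\begin{lemma}\label{lem:dubins}
A point $y\in\overline\K$ is an extreme point of $\overline\K$ if and only if the binding constraints are injective on $T_\K(y)$. In that case $\dim T_\K(y)\le m$.
\end{lemma}

Indeed, if $y\pm v\in\overline\K$, then every binding functional vanishes at $v$. Conversely, slack constraints survive all sufficiently small multiples of a given perturbation.

We first use this observation to turn Theorem~1 of YY into an equivalence. Let $f$ be monotone with finitely many values. A \df{plateau} of $f$ is a connected component of the interior of a level set $\{f=\lambda\}$ with $0<\lambda<1$.

\begin{prop}\label{prop:F}
A function $f\in\overline\F$ is an extreme point of $\overline\F$ if and only if it takes finitely many values, it has at most $m$ plateaus, and the binding constraints are injective on the span of the indicators of these plateaus.
\end{prop}

Thus the constraints bound the number of connected pieces of the level sets, as well as the number of levels. This is the continuous counterpart of the description of the faces of an order polytope (Stanley, 1986). A plateau can have a complicated shape. We show next that extremality of the marginals is far more restrictive.

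\section{Rationalizable Monotone Functions}\label{sec:Q}

For a bounded function $f$ on $X$, let $P_if(x_i):=\int f(x)\,dx_{-i}$ and $Pf:=(P_1f,\dots,P_nf)$. A function $f:X\to[0,1]$, monotone or not, \df{rationalizes} $q$ if $Pf=q$. Let $\Z$ be the set of all rationalizable tuples, and let $\Q\subseteq\Z$ consist of the tuples with nondecreasing components. A set $A$ is a \df{set of uniqueness} if $\1_A$ is the only rationalization of $P\1_A$.

\begin{lemma}[Gutmann et al., 1991]\label{lem:gut}
Every $q\in\Q$ has a monotone rationalization. If $n\ge2$, every $q\in\Q$ is also rationalized by the indicator of some set.
\end{lemma}

A \df{box} is a product of $n$ nonempty open intervals, called its sides. Two boxes are \df{incomparable} if no point of either is weakly below a point of the other. Fix $q\in\Q$. A \df{pooling interval} of $q_i$ is a maximal nonempty open interval on which $q_i$ is constant. A \df{pooling box} is a box whose $i$-th side is a pooling interval of $q_i$ for every $i$. For a finite family $\B$ of pooling boxes, put
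\[
V(\B):=\operatorname{span}\{P\1_B:B\in\B\}.
\]

The \df{randomization region} of $f$ is $R(f):=\{0<f<1\}$. A \df{score} is a function $\phi(x)=\sum_i\phi_i(x_i)$ in which each $\phi_i$ is bounded and nondecreasing. We call $f$ \df{additive} if some score is positive on $\{f=1\}$, zero on $R(f)$, and negative on $\{f=0\}$. We call $f$ \df{asymptotically additive} if the loss
\[
L_f(\phi):=\int_{\{f=1\}}(1-\phi)^+\,dx+\int_{R(f)}|\phi|\,dx+\int_{\{f=0\}}(1+\phi)^+\,dx
\]
has infimum zero over all scores. An additive function is asymptotically additive, as one sees by taking large multiples of its score.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $m\ge0$. A tuple $q\in\overline\Q$ is an extreme point of $\overline\Q$ if and only if it has a monotone rationalization
\begin{equation}\label{eq:form}
f=\1_A+\sum_{B\in\B}\lambda_B\1_B,\qquad 0<\lambda_B<1,
\end{equation}
where $A$ is an up-set and $\B$ is a finite family of pooling boxes of $q$ disjoint from $A$, such that
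\begin{itemize}
\item[(a)] $f$ is asymptotically additive, and
\item[(b)] the binding constraints are injective on $V(\B)$.
\end{itemize}
In that case $d:=\dim V(\B)\le m$, and the following hold.
\begin{itemize}
\item[(i)] Every rationalization of $q$ equals $\1_A$ outside the boxes of $\B$. In particular, $q$ determines $A$ and $\B$.
\item[(ii)] $\#\B\le N(n,d)\le N(n,m)$.
\item[(iii)] The monotone rationalizations of $q$ form a polytope of dimension $\#\B-d$. If $m\le2$, there is exactly one.
\end{itemize}
\end{theorem}

For example, $N(2,m)=\lfloor(m+1)^2/4\rfloor$, and $N(n,m)=2^{m-1}$ when $1\le m\le n+1$.

The boxes of $\B$ need not merge into a few larger ones. Let $n$ be even, and let $f$ be $1$, $\frac12$ or $0$ according as $\sum_i\operatorname{sign}(x_i-\frac12)$ is positive, zero or negative. This is majority voting with a coin toss at ties. It randomizes on $\binom{n}{n/2}$ pairwise incomparable boxes. The space $V(\B)$ is a proper subspace of the $(n+1)$-dimensional space of marginals of the $2\times\dots\times2$ grid, so $n$ suitable constraints make $Pf$ extreme. The next theorem shows that a much simpler rationalization is always available.

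We say that $f$ has \df{complexity at most $m$} if there are pairwise incomparable boxes $S_1,\dots,S_k$, with $k\ge0$, and partitions of the $i$-th side of $S_l$ into $a_{li}$ intervals, with the following properties. Outside the boxes, $f$ takes only the values $0$ and $1$. On each cell of each resulting grid, $f$ is constant. The total number of boxes and cuts satisfies
\[
k+\sum_{l=1}^k\sum_{i=1}^n(a_{li}-1)\le m .
\]

\begin{theorem}\label{thm:cuts}
Every extreme point of $\overline\Q$ is rationalized by a function of complexity at most $m$ that is a mixture of the indicators of at most $m+1$ nested up-sets.
\end{theorem}

The bounds on $\#\B$, on complexity, and on the range of uniqueness cannot be improved.

\begin{prop}\label{prop:sharp}
Let $n\ge2$ and $m\ge1$. Each of the following occurs at an extreme point of $\overline\Q$, for suitable constraints $\sum_i\int q_i\psi_i^j\le\eta^j$, $j=1,\dots,m$, with bounded $\psi_i^j$.
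\begin{itemize}
\item[(i)] $\#\B=N(n,m)$. If $m\ge3$, there are infinitely many monotone rationalizations.
\item[(ii)] No monotone rationalization has complexity at most $m-1$.
\end{itemize}
\end{prop}

With at most one constraint, Theorem~\ref{thm:main} takes a simple form in every dimension.

\begin{cor}\label{cor:zero}
For $n\ge2$ and $q\in\Q$, the following are equivalent: $q$ is an extreme point of $\Q$; $q$ has exactly one rationalization; $q$ is rationalized by an asymptotically additive indicator of an up-set.
\end{cor}

\begin{cor}\label{cor:one}
Let $m=1$, and suppose that $q\in\overline\Q$ is not an extreme point of $\Q$. Then $q$ is an extreme point of $\overline\Q$ if and only if the constraint binds and $q$ is rationalized by $\1_A+\lambda\1_B$, where $0<\lambda<1$, $B$ is a pooling box disjoint from $A$ with $\Psi^1(P\1_B)\ne0$, and both $A$ and $A\cup B$ are up-sets of uniqueness.
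\end{cor}

\subsection{Rationalizable Monotone Pairs}

For $n\ge3$, the limit in condition (a) is needed even when $m=0$, because a set of uniqueness need not be additive (Kemperman, 1991). For $n=2$, condition (a) can be read off the randomization region.

\begin{prop}\label{prop:pairs}
Let $n=2$, and let $f$ be a monotone rationalization of the form \eqref{eq:form}. The following are equivalent: $f$ is asymptotically additive; $R(f)$ is a finite union of pairwise incomparable rectangles $I_l\times J_l$; $f$ is additive.

In that case, $V(\B)$ consists of the pairs $(v_1,v_2)$ that are constant on pooling intervals, vanish outside $\bigcup_lI_l$ and $\bigcup_lJ_l$ respectively, and satisfy $\int_{I_l}v_1=\int_{J_l}v_2$ for all $l$. If $I_l$ and $J_l$ contain $a_l$ and $b_l$ pooling intervals, then $\dim V(\B)=\sum_l(a_l+b_l-1)$.
\end{prop}

Together with Theorem~\ref{thm:main}, this describes the extreme pairs explicitly for every $m$. With two constraints, for instance, an extreme pair randomizes on at most two rectangles, or on one rectangle that is cut once.

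\subsection{Extreme Points of Majorization-Closed Sets}

For a bounded function $a$ on $(0,1)$, let $a^*$ be its nondecreasing rearrangement. Write $a\preceq b$ if $\int_t^1a^*\le\int_t^1b^*$ for all $t$, with equality at $t=0$. A set $\K$ of $n$-tuples of bounded functions is \df{majorization-closed} if $a\in\K$ whenever $b\in\K$ and $a_i\preceq b_i$ for all $i$. Let $\K^\uparrow$ be the set of its members with nondecreasing components. The set $\Z$ is convex and majorization-closed (Lemma~\ref{lem:garble}), and $\Z^\uparrow=\Q$.

Given $q\in\K^\uparrow$, a tuple $v$ is \df{pooled} if each $v_i$ is constant on each pooling interval of $q_i$. Every $v\in T_{\K^\uparrow}(q)$ is pooled, because both $v_i$ and $-v_i$ must be nondecreasing on such an interval.

\begin{theorem}[Pooling principle]\label{thm:pool}
Let $\K$ be convex and majorization-closed, and let $q\in\K^\uparrow$. If $T_{\K^\uparrow}(q)$ is finite-dimensional, then
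\[
T_{\K^\uparrow}(q)=\{v\in T_\K(q):v\text{ is pooled}\}.
\]
\end{theorem}

By Lemma~\ref{lem:dubins}, the hypothesis holds at every extreme point under finitely many constraints. It cannot be dropped. If $n=1$, $\K=\Z$ and $q(x)=x$, then every $v$ is pooled, but only Lipschitz perturbations preserve monotonicity.

The idea of the proof is as follows. If $q\pm v\in\K$, then sorting the two tuples and averaging them gives a member of $\K^\uparrow$ that majorizes $q$. Where this majorization is tight, sorting moved nothing across the point in question, so $q\pm v$ was already in order there. Where it is slack, $q$ can increase at only finitely many points, since otherwise it would have infinitely many independent perturbations. These points are jumps, and they absorb a small multiple of $v$.

The principle explains the boxes. Suppose that a rationalization randomizes over a continuum of types of agent $i$ that are not pooled. We could then perturb it separately on arbitrarily many disjoint sets of these types, and Theorem~\ref{thm:pool} would make the perturbation space infinite-dimensional.

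\section{Economic Applications}\label{sec:app}

In the first two applications, types are independent and are indexed by their quantiles $x_i$. Agent $i$'s type is $\theta_i(x_i)$, where $\theta_i$ has a positive continuous derivative on $[0,1]$.

\subsection{Public Goods with Many Agents}

A project costs $c$ and is worth $\theta_i(x_i)$ to agent $i$. Utilities are quasilinear. By the envelope theorem, a Bayesian incentive compatible mechanism with allocation rule $f$ has $q=Pf\in\Q$ and interim utilities
\[
U_i(x_i)=z_i+\int_0^{x_i}q_i(s)\theta_i'(s)\,ds .
\]
Every $q\in\Q$ and $z\in\mathbb R^n$ arise in this way. Interim individual rationality is $z\ge0$, and ex-ante budget balance is
\[
\sum_i\int_0^1q_i(s)\Big[\theta_i(s)-(1-s)\theta_i'(s)-\frac cn\Big]ds\ge\sum_iz_i .
\]
Let $\mathcal U$ be the set of utility profiles that satisfy these conditions and $r\ge0$ further linear constraints, such as welfare floors for groups of agents.

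\begin{prop}\label{prop:public}
Every extreme point of $\mathcal U$ is attained by a monotone allocation rule of complexity at most $r+1$. If $r\le1$, no other monotone rule attains it. If $r=0$, the rule is deterministic outside a single box, on which it is constant.
\end{prop}

\begin{proof}
Let $U$ be extreme and hold its $z$ fixed. The map $q\mapsto U$ is affine and injective, and the preimage of $\mathcal U$ is a set $\overline\Q$ with $m=r+1$. Hence $q$ is an extreme point of that set. Apply Theorem~\ref{thm:cuts} and Theorem~\ref{thm:main}(iii).
\end{proof}

This is the $n$-agent counterpart of the markup-pooling mechanisms that YY find for bilateral trade.

\subsection{Mechanism Anti-Equivalence}

Suppose that there are finitely many alternatives, and that alternative $k$ gives agent $i$ utility $a_i^k\theta_i(x_i)+c_i^k$ before transfers, as in Gershkov et al.\ (2013). Assume that the vectors $a^k=(a_1^k,\dots,a_n^k)$ are distinct. An allocation rule $p$ assigns a lottery $(p^k(x))_k$ to each profile, and it \df{induces} the tuple $q_i=P_i(\sum_ka_i^kp^k)$. Let $\K$ be the set of all induced tuples. The Bayesian implementable tuples form $\K^\uparrow$, and mechanisms with the same interim utilities induce the same tuple.

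\begin{prop}\label{prop:anti}
Let $q$ be an extreme point of $\K^\uparrow$ under $m$ linear constraints. For each agent $i$ there is a union $J_i$ of at most $m$ pooling intervals with the following property. If $p$ and $\tilde p$ both induce $q$, then for almost every $x$ and all $i,k,l$,
\[
p^k(x)>0,\quad\tilde p^{\,l}(x)>0,\quad x_i\notin J_i\qquad\Longrightarrow\qquad a_i^k=a_i^l .
\]
In particular, if $m=0$, then exactly one rule induces $q$, and it is deterministic.
\end{prop}

\begin{proof}
The set $\K$ is convex, and it is majorization-closed by the remark after Lemma~\ref{lem:garble}. By Lemma~\ref{lem:dubins}, the $i$-th components of the elements of $T_{\K^\uparrow}(q)$ form a space $T_i$ of dimension at most $m$. Let $J_i$ be the union of the pooling intervals $I$ with $\1_I\in T_i$. There are at most $m$ of them.

We use the averaging operator $E$ and the $\sigma$-algebras $\Sigma_i$ of Appendix~\ref{app:main}. Let $\bar p:=E(p+\tilde p)/2$. Suppose that $a_i^k\ne a_i^l$, and let $G:=\{\bar p^k\ge\delta,\ \bar p^{\,l}\ge\delta\}$ with $\delta>0$. For any $J\in\Sigma_i$, we can move probability $\delta$ between $k$ and $l$, in either direction, on $G\cap\{x_i\in J\}$. The resulting change in $q$ is pooled, so Theorem~\ref{thm:pool} gives $\1_JP_i\1_G\in T_i$. Since $T_i$ is finite-dimensional and $\Sigma_i$ is atomless outside the pooling intervals, $P_i\1_G$ vanishes outside $J_i$. Hence $x_i\in J_i$ almost everywhere on $G$. As $\delta\downarrow0$, the sets $G$ cover $\{p^k>0,\ \tilde p^{\,l}>0\}$.
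\end{proof}

YY prove uniqueness for exposed mechanisms with two alternatives (their Proposition~13). Andreyanov, Krasikov, and Suzdaltsev (2026) prove it for extreme single-object auctions. Proposition~\ref{prop:anti} covers all extreme points of all these linear environments.

\subsection{Optimal Private Private Information}

There is a binary state with prior $\pi\in(0,1)$, and $n\ge2$ receivers observe mutually independent signals. As YY observe, the feasible profiles of belief quantile functions form the set $\overline\Q$ with the single constraint $\int q_1=\pi$. A set $H\subseteq X$ of measure $\pi$ defines a structure in which the signal profile $x$ is uniform and the state is $\1_H(x)$. He, Sandomirskiy, and Tamuz (2024) show that this structure is Blackwell-Pareto optimal when $H$ is a set of uniqueness. The next result extends Proposition~16 of YY from two receivers to any number.

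\begin{prop}\label{prop:info}
Fix any receiver $i$. Every extreme profile of belief quantiles is obtained from a Blackwell-Pareto optimal structure by merging at most one interval of $i$'s signals.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:main} with $m=1$. If $\B$ is empty, then $A$ is a set of uniqueness and we are done. Otherwise $q=P(\1_A+\lambda\1_B)$. Choose $\tau$ so that a fraction $\lambda$ of the $i$-th side $I$ of $B$ lies above $\tau$, and let $H:=A\cup\{x\in B:x_i>\tau\}$. This is a set of uniqueness, by the proof of Corollary~\ref{cor:one}. We have $P_j\1_H=q_j$ for $j\ne i$, and averaging $P_i\1_H$ over $I$ gives $q_i$.
\end{proof}

\section{Conclusion}\label{sec:con}

We have characterized the extreme monotone marginals in every dimension and under any finite number of linear constraints, with sharp bounds on randomization and a sharp threshold for uniqueness. For two agents the description is fully explicit. For three or more, the randomized part is explicit, while the deterministic part is described by a limit of scores and not in closed form.

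\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Andreyanov, P., I. Krasikov, and A. Suzdaltsev (2026): ``Reduced Forms: Feasibility, Extremality, Optimality,'' arXiv:2602.17812.
\item Candogan, O. and P. Strack (2023): ``Optimal Disclosure of Information to Privately Informed Agents,'' \emph{Theoretical Economics}, 18, 1225--1269.
\item Dubins, L. E. (1962): ``On Extreme Points of Convex Sets,'' \emph{Journal of Mathematical Analysis and Applications}, 5, 237--244.
\item Fishburn, P. C., J. C. Lagarias, J. A. Reeds, and L. A. Shepp (1990): ``Sets Uniquely Determined by Projections on Axes I. Continuous Case,'' \emph{SIAM Journal on Applied Mathematics}, 50, 288--306.
\item Gershkov, A., J. K. Goeree, A. Kushnir, B. Moldovanu, and X. Shi (2013): ``On the Equivalence of Bayesian and Dominant Strategy Implementation,'' \emph{Econometrica}, 81, 197--220.
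\item Gutmann, S., J. H. B. Kemperman, J. A. Reeds, and L. A. Shepp (1991): ``Existence of Probability Measures with Given Marginals,'' \emph{Annals of Probability}, 19, 1781--1797.
\item He, K., F. Sandomirskiy, and O. Tamuz (2024): ``Private Private Information,'' arXiv:2112.14356.
\item Henrion, D., M. Kru\v z\'ik, and S. Weis (2026): ``Extreme Points and Faces in the Moment Problem,'' arXiv:2606.21391.
\item Kellerer, H. G. (1993): ``Uniqueness in Bounded Moment Problems,'' \emph{Transactions of the American Mathematical Society}, 336, 727--757.
\item Kemperman, J. H. B. (1991): ``Sets of Uniqueness and Systems of Inequalities Having a Unique Solution,'' \emph{Pacific Journal of Mathematics}, 148, 275--301.
\item Kleiner, A., B. Moldovanu, and P. Strack (2021): ``Extreme Points and Majorization: Economic Applications,'' \emph{Econometrica}, 89, 1557--1593.
\item Nikzad, A. (2023): ``Constrained Majorization: Applications in Mechanism Design,'' working paper.
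\item Puccetti, G., P. Rigo, B. Wang, and R. Wang (2017): ``Centers of Probability Measures without the Mean,'' arXiv:1704.02660.
\item Stanley, R. P. (1986): ``Two Poset Polytopes,'' \emph{Discrete and Computational Geometry}, 1, 9--23.
\item Strassen, V. (1965): ``The Existence of Probability Measures with Given Marginals,'' \emph{Annals of Mathematical Statistics}, 36, 423--439.
\item Yang, F. and K. H. Yang (2025): ``Multidimensional Monotonicity and Economic Applications,'' arXiv:2502.18876.
\end{list}}

\appendix
\section{Omitted Proofs}\label{app:proofs}

We follow the order of the text, except that Theorem~\ref{thm:pool} is proved before Theorem~\ref{thm:main}, which depends on it.

\subsection{Proof of Proposition~\ref{prop:F}}

Suppose that the distribution of $f\in\F$ has $j$ support points in $(0,1)$. Take $1$-Lipschitz bump functions $h_1,\dots,h_j$ at these points, with disjoint supports in $(0,1)$. The maps $t\mapsto t\pm h_s(t)$ are nondecreasing and fix $0$ and $1$. Hence the functions $h_s\circ f$ are linearly independent elements of $T_\F(f)$. By Lemma~\ref{lem:dubins}, an extreme point therefore takes finitely many values.

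Now let $f$ be everywhere monotone with finitely many values. The boundary in $X$ of an upper level set meets each line parallel to $(1,\dots,1)$ at most once, so it is null. Thus the interiors of the level sets have full measure. If $x\le y$ lie in the interior of the same level set, so does the segment between them. It follows that for each plateau $K$ and small $\eps$, the functions $f\pm\eps\1_K$ are monotone on the union of the interiors. Hence $\1_K\in T_\F(f)$.

Conversely, suppose that $f\pm u\in\F$. Then $u=0$ where $f\in\{0,1\}$. On each box inside a plateau, both $u$ and $-u$ are monotone, so $u$ is constant. By connectedness, $u$ is constant on each plateau. So $\dim T_\F(f)$ is at least the number of plateaus, and their indicators span $T_\F(f)$ when this number is finite. Apply Lemma~\ref{lem:dubins}.\qed

\subsection{Proof of Theorem~\ref{thm:pool}}

The inclusion $\subseteq$ was noted in the text. For the converse, let $v$ be pooled, and scale it so that $q\pm v\in\K$.

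Say that a bounded function $a$ \df{splits at} $t\in(0,1)$ if its essential supremum on $(0,t)$ is at most its essential infimum on $(t,1)$. We always have $\int_t^1a\le\int_t^1a^*$, with equality exactly when $a$ splits at $t$. A function that splits at every $t$ therefore equals $a^*$. Splitting at $t$ is preserved by convex combinations.

Put $r_i:=\frac12(q_i+v_i)^*+\frac12(q_i-v_i)^*$. Then $r\in\K^\uparrow$, since $\K$ is convex and majorization-closed. The function
\[
\Delta_i(t):=\int_t^1(r_i-q_i)
\]
is continuous and nonnegative, and it vanishes at $0$ and $1$. So $q_i\preceq r_i$ for every $i$. If $\Delta_i(t)=0$, then both $q_i+v_i$ and $q_i-v_i$ split at $t$.

Fix $i$. Call a function $w$ \df{admissible} if, for some $\eps>0$, both $q_i\pm\eps w$ are nondecreasing and majorized by $r_i$. The tuple with $w$ in position $i$ and zeros elsewhere then lies in $T_{\K^\uparrow}(q)$. Hence the admissible functions span a finite-dimensional space. Let $\mu$ be the Stieltjes measure of $q_i$, and let $O:=\{\Delta_i>0\}$.

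\medskip\noindent\emph{Step 1: on each component $(\alpha,\beta)$ of $O$, the function $q_i$ takes finitely many values.}
Let $[\gamma,\delta]\subset(\alpha,\beta)$. Let $h\in L^\infty(\mu)$ vanish outside $[\gamma,\delta]$ and satisfy $\int h\,d\mu=\int s\,h(s)\,\mu(ds)=0$. Put $w(t):=\int_{(0,t)}h\,d\mu$. Both $w$ and $t\mapsto\int_t^1w$ vanish outside $[\gamma,\delta]$, and $\Delta_i$ is bounded away from zero on $[\gamma,\delta]$. The Stieltjes measures of $q_i\pm\eps w$ are $(1\pm\eps h)\mu$. So $w$ is admissible. The map $h\mapsto w$ is linear and injective. If $(\gamma,\delta)$ contains $M$ points of the support of $\mu$, we obtain at least $M-2$ independent admissible functions. Hence the support of $\mu$ has finitely many points in $(\alpha,\beta)$.

\medskip\noindent\emph{Step 2: $q_i$ is constant on all but finitely many components of $O$.}
Suppose that $q_i$ is not constant on the component $(\alpha,\beta)$. Its jumps divide this interval into finitely many steps, at least two. On each step, let $w$ be the average of $r_i-q_i$ over that step, and let $w=0$ outside $(\alpha,\beta)$.

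The function $W(t):=\int_t^1w$ vanishes outside $(\alpha,\beta)$ and interpolates $\Delta_i$ linearly between the ends of each step. On a step, $\Delta_i'=q_i-r_i$ is nonincreasing, so $\Delta_i$ is concave. Thus $0\le W\le\Delta_i$. It follows that $q_i\pm\eps w\preceq r_i$ for $\eps\le1$, provided these functions are nondecreasing.

On $(\alpha,\beta)$, the function $q_i+w$ is nondecreasing, with values in $[r_i(\alpha^+),r_i(\beta^-)]$. Since $\Delta_i$ attains its minimum at $\alpha$ and at $\beta$, we have $q_i(\alpha^-)\le r_i(\alpha^-)$ if $\alpha>0$, and $q_i(\beta^+)\ge r_i(\beta^+)$ if $\beta<1$. Hence $q_i+w$ is nondecreasing on $(0,1)$, and so is $q_i+\eps w$ for $\eps\le1$.

Since $W>0$ on $(\alpha,\beta)$, the function $w$ is negative on the first step and positive on the last. Passing from $q_i$ to $q_i-\eps w$ therefore preserves monotonicity at $\alpha$ and $\beta$. For small $\eps$, it also preserves the finitely many jumps in between. So $w$ is admissible and nonzero. Different components give functions with disjoint supports, which proves the claim.

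\medskip\noindent\emph{Step 3: conclusion.}
Since $v$ is pooled, $v_i$ is constant on every interval on which $q_i$ is constant. By Steps 1 and 2, $q_i$ increases in $O$ only through finitely many jumps. So for small $\eps\in(0,1]$, both $q_i\pm\eps v_i$ are nondecreasing on every component of $O$. They also split at every $t\notin O$, being convex combinations of $q_i$ and $q_i\pm v_i$. A function that is nondecreasing on an interval, and splits at those ends of it that lie in $(0,1)$, splits at every point of the interval. Hence $q_i\pm\eps v_i$ split everywhere and are nondecreasing. Taking the smallest $\eps$ over $i$ gives $q\pm\eps v\in\K^\uparrow$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsubsection{Garbling and Pooling}

\begin{lemma}\label{lem:garble}
Let $g:X\to[0,1]$, and let $a_i\preceq P_ig$ for all $i$. Then $a$ has a rationalization $h$ with $|R(h)|\ge|R(g)|$. In particular, $\Z$ is majorization-closed.
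\end{lemma}

\begin{proof}
Let $b_i:=P_ig$. The law of $a_i$ is below the law of $b_i$ in the convex order. By Strassen (1965), there are random variables $\xi_i,\zeta_i$ with these laws such that $\mathbb E[\zeta_i\mid\xi_i]=\xi_i$. Given $(\xi_i,\zeta_i)$, draw $U_i$ and $U_i'$ independently from the conditional laws of a uniform variable given that $a_i$ takes the value $\xi_i$, and that $b_i$ takes the value $\zeta_i$, respectively. Then $U_i$ and $U_i'$ are uniform, and $\mathbb E[b_i(U_i')\mid U_i]=a_i(U_i)$.

Take these pairs to be independent across $i$, and define $h(U):=\mathbb E[g(U')\mid U]$. Then
\[
P_ih(U_i)=\mathbb E[g(U')\mid U_i]=\mathbb E[b_i(U_i')\mid U_i]=a_i(U_i).
\]
Almost surely, $h(U)\in\{0,1\}$ implies $g(U')=h(U)$. This gives $|R(h)|\ge|R(g)|$.
\end{proof}

The same formula can be applied to a lottery-valued rule $p$, with $b_i=P_i(\sum_ka_i^kp^k)$. It shows that the set $\K$ of Proposition~\ref{prop:anti} is majorization-closed.

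Fix $q\in\Q$ and write $T(q):=T_\Q(q)$. Let $\Sigma_i$ be the $\sigma$-algebra of Borel sets that contain or miss each pooling interval of $q_i$. Let $E$ be conditional expectation with respect to $\Sigma_1\otimes\dots\otimes\Sigma_n$. It averages over pooling intervals, one coordinate at a time. A function $f$ on $X$ is \df{pooled} if $Ef=f$. We use three facts.
\begin{itemize}
\item $P_iEf$ is obtained by averaging $P_if$ over the pooling intervals. So pooled functions have pooled marginals, and $PEf=Pf$ whenever $Pf$ is pooled.
\item If $0\le f\le1$, then $f=Ef$ on $\{Ef\in\{0,1\}\}$. In particular, $R(f)\subseteq R(Ef)$.
\item Every monotone rationalization $f$ of $q$ is pooled. Indeed, for $s<t$ in a pooling interval of $q_i$, the function $f(t,x_{-i})-f(s,x_{-i})$ is nonnegative and has integral zero.
\end{itemize}

\subsubsection{Finitely Many Boxes}

A rationalization $f$ of $q$ is \df{regular} if it is pooled and $R(f)$ is the union of a finite family of pooling boxes. It is then constant on each of these boxes, so it takes finitely many values. A rationalization $f$ is \df{maximal} if every rationalization of $q$ equals $f$ outside $R(f)$.

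\begin{lemma}\label{lem:boxes}
(i) If $T(q)$ is finite-dimensional, then $q$ has a regular maximal rationalization. (ii) If $q$ has a regular maximal rationalization with family of boxes $\B$, then $T(q)=V(\B)$.
\end{lemma}

\begin{proof}
(i) Let $d:=\dim T(q)$, and let $f$ be any pooled rationalization. For $\delta>0$, put $G:=\{\delta\le f\le1-\delta\}$. For $J\in\Sigma_i$, the function $u(x):=\1_G(x)\1_J(x_i)$ is pooled, and $0\le f\pm\delta u\le1$. By Theorem~\ref{thm:pool}, $Pu\in T(q)$. The $i$-th component of $Pu$ is $\1_JP_i\1_G$.

Hence the $\Sigma_i$-measurable set $W_i:=\{P_i\1_G>0\}$ cannot contain $d+1$ disjoint sets of $\Sigma_i$ with positive measure. Since $\Sigma_i$ is atomless outside the pooling intervals, $W_i$ is a union of at most $d$ pooling intervals. Now $G\subseteq\prod_iW_i$ and $\1_G$ is pooled, so $G$ is a union of at most $d^n$ pooling boxes. Letting $\delta\downarrow0$, the same is true of $R(f)$.

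Choose a pooled rationalization $f$ for which the number of these boxes is largest. For any rationalization $g$, put $h:=(f+g)/2$. Then $R(f)\subseteq R(h)\subseteq R(Eh)$, and these sets are equal by the choice of $f$. Outside $R(f)$ we therefore have $h\in\{0,1\}$, which forces $g=f$.

(ii) Let $f$ be the given rationalization, and let $v\in T(q)$. For small $\eps$, the tuples $q\pm\eps v$ are rationalizable and pooled, so they have pooled rationalizations $g^\pm$. The average of $g^+$ and $g^-$ rationalizes $q$, so it equals $f\in\{0,1\}$ outside $R(f)$. Hence $g^+=g^-$ there. The difference $g^+-g^-$ is constant on each $B\in\B$, so $2\eps v=P(g^+-g^-)\in V(\B)$.

In particular, $T(q)$ is finite-dimensional. Each $P\1_B$ with $B\in\B$ is pooled and lies in $T_\Z(q)$. By Theorem~\ref{thm:pool}, it lies in $T(q)$.
\end{proof}

\subsubsection{Scores and Blocks}

\begin{lemma}\label{lem:score}
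A regular rationalization $f$ of $q\in\Q$ is maximal if and only if it is asymptotically additive.
\end{lemma}

\begin{proof}
Let $g$ be any rationalization and $\phi$ any score. We have $|f-g|\le1$, with $f-g\ge0$ on $\{f=1\}$ and $f-g\le0$ on $\{f=0\}$. Therefore
\[
0=\int\phi\,(f-g)\ge\int_{X\setminus R(f)}|f-g|-L_f(\phi).
\]
So asymptotic additivity implies maximality.

For the converse, let $\sigma:=\1_{\{f=1\}}-\1_{\{f=0\}}$, and consider the convex cone
\[
\mathcal C:=\{\phi-\sigma h:\ \phi\text{ is a score},\ 0\le h\in L^1(X)\}.
\]
Minimizing pointwise over $h$ shows that $\inf_\phi L_f(\phi)$ is the $L^1$ distance from $\sigma$ to $\mathcal C$. Suppose that this distance is positive. By the Hahn--Banach theorem, there is $u\in L^\infty(X)$ with $\int u\sigma<0$ and $\int uc\ge0$ for all $c\in\mathcal C$.

Taking $c=-\sigma h$ gives $\sigma u\le0$. Since $f$ takes finitely many values, for small $\eps>0$ the function $g:=f+\eps u$ has values in $[0,1]$, and $R(g)=R(f)\cup\{u\ne0\}$. Since $\int u\sigma<0$, we get $|R(g)|>|R(f)|$.

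Taking $c=\pm1$ and $c=\1_{\{x_i>t\}}$ gives $\int u=0$ and $\int_t^1P_iu\ge0$. Hence
\[
\int_t^1q_i\le\int_t^1P_ig\le\int_t^1(P_ig)^*,
\]
with equality at $t=0$. As $q_i$ is nondecreasing, this says that $q_i\preceq P_ig$. By Lemma~\ref{lem:garble}, $q$ has a rationalization whose randomization region has measure greater than $|R(f)|$. So $f$ is not maximal.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $f$ be a regular, asymptotically additive rationalization with family of boxes $\B$. Then $R(f)$ is a finite union of pairwise incomparable boxes, called \df{blocks}, each of which is a full grid of members of $\B$. If $g:X\to[0,1]$ equals $f$ outside the blocks and is monotone on each block, then $g\in\F$.
\end{lemma}

\begin{proof}
Choose scores $\phi^1,\phi^2,\dots$ with $\sum_tL_f(\phi^t)<\infty$. Averaging each $\phi_i^t$ over the pooling intervals keeps it nondecreasing. By Jensen's inequality this does not increase the loss, because $f$ is pooled. So we may assume that $\phi_i^t$ is constant on pooling intervals.

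The integrands of the losses tend to zero on a set $\Omega$ of full measure. On $\Omega$,
\begin{equation}\label{eq:limits}
\liminf_t\phi^t\ge1\text{ where }f=1,\qquad\phi^t\to0\text{ on }R(f),\qquad\limsup_t\phi^t\le-1\text{ where }f=0 .
\end{equation}
Write $s\sim_is'$ if $\phi_i^t(s)-\phi_i^t(s')\to0$. By monotonicity, the classes of this equivalence relation are intervals. Each pooling interval lies in one class. For $B\in\B$, let $S(B)\supseteq B$ be the product of the interiors of the classes that contain the sides of $B$. Then $\phi^t\to0$ at every point of $S(B)$, so $S(B)\subseteq R(f)$ by \eqref{eq:limits}.

Suppose that $x\in S(B)$, $y\in S(B')$ and $x\le y$. The numbers $\phi_i^t(y_i)-\phi_i^t(x_i)$ are nonnegative, and their sum over $i$ tends to zero. So $x_i\sim_iy_i$ for all $i$, and $S(B)=S(B')$. The distinct boxes among the $S(B)$ are thus pairwise incomparable, and their union is $R(f)$. These are the blocks.

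Each block is the union of the members of $\B$ that it contains. So each of its sides is a finite union of pooling intervals. Every product of these intervals lies in $R(f)$ and hence belongs to $\B$. This is the grid structure.

Finally, let $x\le y$ be points of $\Omega$. By \eqref{eq:limits}, $f(x)=1$ implies $f(y)=1$, and $f(y)=0$ implies $f(x)=0$. If both points lie in blocks, they lie in the same block. So $g$ is monotone on a set of full measure.
\end{proof}

We refer to the last statement of the lemma as \df{gluing}.

We also need the marginals of a grid. Let $S=\prod_iI_i$ carry an $a_1\times\dots\times a_n$ grid. Let $v_i$ be a step function on the grid intervals of $I_i$, and suppose that all the $v_i$ have the same integral $c$. Then $v$ is the tuple of marginals of $|S|^{-1}\big(\sum_i|I_i|v_i(x_i)-(n-1)c\big)\1_S$. Conversely, the marginals of any step function on the grid have this form. Hence
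\begin{equation}\label{eq:grid}
\dim\operatorname{span}\{P\1_C:C\text{ is a cell of the grid}\}=1+\sum_i(a_i-1).
\end{equation}

\subsubsection{Completing the Proof}

\emph{Sufficiency.} A monotone rationalization of the form \eqref{eq:form} is regular. By (a) and Lemma~\ref{lem:score}, it is maximal, which is statement (i). By Lemma~\ref{lem:boxes}(ii), $T(q)=V(\B)$. So (b) and Lemma~\ref{lem:dubins} show that $q$ is extreme.

\medskip\noindent\emph{Necessity.} Let $q$ be extreme, so that $T(q)$ is finite-dimensional. By Lemmas~\ref{lem:boxes} and~\ref{lem:score}, $q$ has a rationalization $f^\circ$ that is regular, maximal and asymptotically additive. Let $\B$ be its family of boxes. Then $T(q)=V(\B)$, and Lemma~\ref{lem:dubins} gives (b). The set $A:=\{f^\circ=1\}$ is an up-set, by gluing.

It remains to make the rationalization monotone without changing its randomization region. Let $\mu_B\in(0,1)$ be the mean of the coordinates of the center of $B$, and put $f_0:=\1_A+\sum_B\mu_B\1_B$. Within a block, $f_0$ increases strictly from each cell to the next cell in any coordinate direction. By gluing, $f_0\in\F$. Since $q-Pf_0\in V(\B)=T(q)$, the tuple $q+\eps(q-Pf_0)$ lies in $\Q$ for some $\eps>0$. By Lemma~\ref{lem:gut}, it has a monotone rationalization $f_1$. Then
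\[
f:=\frac{f_1+\eps f_0}{1+\eps}
\]
is a monotone rationalization of $q$. It is therefore pooled, and it equals $\1_A$ outside the boxes of $\B$. On these boxes it lies in $(0,1)$, because $f_0$ does. So $f$ has the form \eqref{eq:form}. Since $L_f=L_{f^\circ}$, condition (a) holds.

\medskip\noindent\emph{Proof of (ii).} If $d=0$, then $\B$ is empty and $N(n,0)=0$. Let $d\ge1$. For $B=\prod_iI_i$ we have $P\1_B=|B|\,e_B$, where $e_B:=(\1_{I_i}/|I_i|)_{i=1}^n$. The points $e_B$ lie in an affine hyperplane that misses the origin, so their affine hull has dimension $d-1$.

We claim that a family of such points with affine dimension $s$ has at most $a_1\cdots a_n$ members, for some positive integers with $\sum_i(a_i-1)=s$. Distinct pooling intervals are disjoint, so points that differ only in their last component are affinely independent. This proves the claim for $n=1$. For $n>1$, delete the last component, and let $s'$ be the affine dimension of the image. Each fiber is affinely independent and lies in an affine space of dimension $s-s'$. So it has at most $a_n:=s-s'+1$ points. The claim follows by applying the induction hypothesis to the image.

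With $s=d-1$, we have $\sum_ia_i=d+n-1$. The product is largest when the $a_i$ differ by at most one. They are then the numbers $\lceil(d+j)/n\rceil$, $j=0,\dots,n-1$. Hence $\#\B\le N(n,d)$.

\medskip\noindent\emph{Proof of (iii).} By (i) and gluing, the monotone rationalizations are exactly the functions $\1_A+\sum_B\nu_B\1_B$ for which $\nu\in[0,1]^\B$, $\nu$ is nondecreasing from each cell of a block to the next, and $\sum_B\nu_BP\1_B=q-P\1_A$. The equations have rank $d$. The function $f$ constructed above satisfies all the inequalities strictly, because $f_0$ does. So the polytope has dimension $\#\B-d$. If $d\le2$, then $N(n,d)=d$, and (ii) shows that this dimension is zero.\qed

\medskip
Apart from (b), the proofs of necessity and of (i)--(iii) used only that $T(q)$ is finite-dimensional. Their conclusions therefore hold for every such $q\in\Q$, with $d=\dim T(q)$.

\subsection{Proof of Theorem~\ref{thm:cuts}}

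We prove the following claim. \emph{If $q\in\Q$ and $d:=\dim T(q)<\infty$, then $q$ has a monotone rationalization of complexity at most $d$ that takes at most $d$ values in $(0,1)$.} Such a function is a mixture of the indicators of at most $d+1$ of its upper level sets. So the claim and Lemma~\ref{lem:dubins} give the theorem.

Let $A$ and $\B$ be as above, and let $S_1,\dots,S_k$ be the blocks. Let $\mathcal P$ be the polytope of monotone rationalizations of $q$. We use induction on $\#\B$. If $k=0$, take $\1_A$.

Suppose that $k=1$. By \eqref{eq:grid}, every member of $\mathcal P$ has complexity at most $d$. Let $f$ be a vertex of $\mathcal P$, and let $D_1,\dots,D_j$ be its level sets with values in $(0,1)$. Each $P\1_{D_s}$ lies in $V(\B)$. If $j>d$, some nonzero combination $u$ of the $\1_{D_s}$ has $Pu=0$. Then $f\pm\eps u\in\mathcal P$ for small $\eps$, which is impossible at a vertex. So $j\le d$.

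Suppose that $k\ge2$. For a function $g$ on $X$, let $g^{S_l}$ be its copy on $S_l$, obtained by rescaling each coordinate by an increasing affine map and extending by zero. Then $P(g^{S_l})=\Lambda_l(Pg)$ for an injective linear map $\Lambda_l$. By Lemma~\ref{lem:gut} and gluing, the affine map
\[
\Gamma(p^1,\dots,p^k):=P\1_A+\sum_l\Lambda_lp^l
\]
sends $\Q^k$ into $\Q$. For the same reason, $Y:=\{p\in\Q^k:\Gamma(p)=q\}$ is the image of $\mathcal P$ under the linear map that restricts a function to each block, rescales it, and takes marginals. So $Y$ is a nonempty polytope. Let $(q^1,\dots,q^k)$ be a vertex of $Y$.

The linear part of $\Gamma$ sends $\prod_lT(q^l)$ into $T(q)$. It is injective there, because a nonzero element of its kernel would be a two-sided perturbation of the vertex within $Y$. Hence
\[
\sum_l\dim T(q^l)\le d .
\]
Members of $\mathcal P$ are constant on the cells of $S_l$. So $q^l$ has no more pooling boxes than $S_l$ has cells, and this number is less than $\#\B$. By induction, the claim holds for $q^l$, with some function $g_l$.

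By gluing, $\1_A+\sum_lg_l^{S_l}$ is a monotone rationalization of $q$. Boxes that lie in different blocks are incomparable. So its complexity, and the number of its values in $(0,1)$, are both at most $\sum_l\dim T(q^l)\le d$.\qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

Suppose that $q$ has an additive monotone rationalization of the form \eqref{eq:form} with $\dim V(\B)=m$. Let $\psi^1,\dots,\psi^m$ be a basis of $V(\B)$, and put $\eta^j:=\sum_i\int q_i\psi_i^j$. These constraints bind and are injective on $V(\B)$, so $q$ is extreme by Theorem~\ref{thm:main}. We give two such examples.

(i) Let $a_i:=\lceil(m+i-1)/n\rceil$. Let $g_i$ be a nondecreasing step function with exactly $a_i$ values, all in $(0,1)$, and put $f(x):=\frac1n\sum_ig_i(x_i)$. Then $R(f)=X$, so $f$ is additive with the zero score. The family $\B$ consists of all $N(n,m)$ cells of the grid, and $\dim V(\B)=m$ by \eqref{eq:grid}. If $m\ge3$, comparison with the factors $(2,m-1,1,\dots,1)$ gives $N(n,m)\ge2(m-1)>m$. Now apply Theorem~\ref{thm:main}(iii).

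(ii) Let $f$ be $1$, $\frac12$ or $0$ according as the score $\lceil mx_1\rceil+\lceil mx_2\rceil-m-1$ is positive, zero or negative. Then $\B$ consists of $m$ boxes with disjoint first sides and disjoint second sides. So $\dim V(\B)=m=\#\B$, and $f$ is the only monotone rationalization. Consider any representation of $f$ by boxes and cuts. A cell on which $f=\frac12$ lies within one member of $\B$. A box that meets $j$ members of $\B$ therefore has at least $j-1$ cuts in the first coordinate. So the number of boxes and cuts is at least $m$.\qed

\subsection{Proofs of Corollaries~\ref{cor:zero} and~\ref{cor:one}}

When $m=0$, condition (b) says that $\B$ is empty. So Theorem~\ref{thm:main} shows that the first and third statements of Corollary~\ref{cor:zero} are equivalent and imply the second. If the rationalization is unique, then by Lemma~\ref{lem:gut} it is both monotone and an indicator. It is regular and maximal, so it is asymptotically additive by Lemma~\ref{lem:score}.

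For Corollary~\ref{cor:one}, first let $q$ be extreme in $\overline\Q$. As $q$ is not extreme in $\Q$, we have $d=1$ and $\B=\{B\}$. Condition (b) says that the constraint binds and $\Psi^1(P\1_B)\ne0$. Let $f=\1_A+\lambda\1_B$ be the monotone rationalization.

For any $i$ and $\tau\in[0,1]$, the set $H:=A\cup\{x\in B:x_i>\tau\}$ is an up-set, by gluing. We show that it is a set of uniqueness. Let $g$ rationalize $P\1_H$, and put $\eps:=\min\{\lambda,1-\lambda\}$. Then $f+\eps(g-\1_H)$ rationalizes $q$, so $g=\1_H$ outside $B$ by Theorem~\ref{thm:main}(i). The $i$-th marginal then forces $g=\1_H$ on $B$. The cases $\tau=1$ and $\tau=0$ give $A$ and $A\cup B$.

Conversely, let $f=\1_A+\lambda\1_B$ be as in the statement. It is monotone and hence pooled. Let $g$ be any rationalization of $q$, and put $u:=Eg-f$. Then $Pu=0$, and $u$ is constant on $B$. If this constant is nonnegative, then $\1_A+u$ has values in $[0,1]$. Otherwise $\1_{A\cup B}+u$ does. In either case uniqueness gives $u=0$, so $g=f$ outside $B$. Thus $f$ is maximal, and Lemma~\ref{lem:score} gives (a). Condition (b) holds by assumption.\qed

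\subsection{Proof of Proposition~\ref{prop:pairs}}

Additivity implies asymptotic additivity, which implies the condition on $R(f)$ by Lemma~\ref{lem:blocks}. Suppose now that $R(f)$ is the union of the pairwise incomparable rectangles $I_l\times J_l$. Two points on a horizontal or vertical line are comparable, so the $I_l$ are disjoint and so are the $J_l$. Put $\gamma:=1-q_1$.

For almost every $x_1\in I_l$, the function $f(x_1,\cdot)$ is $0$ below $J_l$, lies in $(0,1)$ on $J_l$, and is $1$ above $J_l$. So $\gamma(x_1)\in J_l$. For almost every $x_1\notin\bigcup_lI_l$, the function $f(x_1,\cdot)$ is the indicator of $(\gamma(x_1),1)$. By monotonicity, it is positive throughout $J_l$ if $x_1$ lies to the right of $I_l$, and it is less than $1$ throughout $J_l$ if $x_1$ lies to the left. So $\gamma(x_1)\notin\bigcup_lJ_l$.

Let $\rho:[0,1]\to[0,1]$ send each $J_l$ to its midpoint and fix all other points. Then $\rho(x_2)-\rho(\gamma(x_1))$ is a score. By the preceding paragraph it is positive on $\{f=1\}$, zero on $R(f)$, and negative on $\{f=0\}$. So $f$ is additive.

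A member of $\B$ that met two of the rectangles would meet some $I_l\times J_{l'}$ with $l\ne l'$, and this set is disjoint from $R(f)$. So each rectangle is a grid of members of $\B$. Since the rectangles have disjoint sides, the description of $V(\B)$ follows from \eqref{eq:grid} and the computation before it.\qed

\section{Additional Results}\label{app:more}

When $n=2$, the extreme points of $\Q$ are the marginals of all up-sets (YY, Theorem~3), and they form a compact set in $L^1$. When $n\ge3$, Fishburn et al.\ (1990) note that a limit of sets of uniqueness need not be a set of uniqueness. The next result goes further. It shows that condition (a) cannot be replaced by any family of closed conditions, or even by countably many such families of which one has to hold.

\begin{prop}\label{prop:sigma}
For $n\ge3$, the set of extreme points of $\Q$ is not a countable union of $L^1$-closed sets.
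\end{prop}

\begin{proof}
By Corollary~\ref{cor:zero}, the marginals of an up-set are extreme if and only if it is a set of uniqueness. Averaging over the last coordinates shows that $A\times(0,1)^{n-3}$ is a set of uniqueness if and only if $A$ is. So it suffices to carry out the following construction for $n=3$.

Let $\N:=\{0,1,\dots\}$, let $I_a:=\big(\frac a{a+1},\frac{a+1}{a+2}\big)$, and let $C_{a,b,c}:=I_a\times I_b\times(1-I_c)$ for $a,b,c\in\N$. For $K\in\N\cup\{\infty\}$, let $H_K$ be the union of the cells with $c<\min\{\max\{a,b\},K\}$. These are up-sets, and $H_K\to H_\infty$ in measure. For finite $K$, the score with value
\[
2^{\min\{a,K\}}+2^{\min\{b,K\}}-2^{1+\min\{c,K\}}-\tfrac12
\]
on $C_{a,b,c}$ is positive on $H_K$ and negative elsewhere. So $H_K$ is a set of uniqueness.

The set $H_\infty$ is not. To see this, we adapt Example~2.6 of Puccetti, Rigo, Wang, and Wang (2017). Let $e_{a,b,c}$ be the uniform probability density on $C_{a,b,c}$, and put
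\[
u:=\sum_{j\in\N}2^{-j}\Big(e_{j,j,j}-\tfrac12e_{j+1,0,j}-\tfrac12e_{0,j+1,j}\Big).
\]
The cells in this sum are distinct, and those in the $j$-th term have measure at least $(j+3)^{-6}$. So $u$ is bounded. Each term has third marginal zero. The first marginal of $u$ is constant on each $I_a$. Its mass there is $2^{-a}-\frac122^{-(a-1)}=0$ for $a\ge1$, and $1-\frac12\sum_j2^{-j}=0$ for $a=0$. The second marginal vanishes by symmetry. Finally, $u\le0$ on $H_\infty$ and $u\ge0$ elsewhere. So $\1_{H_\infty}+\eps u$ is a second rationalization for small $\eps>0$.

Now let $\phi$ be the score with value $(2^{-c}-2^{-a})+\sqrt2\,(2^{-c}-2^{-b})$ on $C_{a,b,c}$. It vanishes exactly on the cells $C_{l,l,l}$, which are pairwise incomparable. For $\kappa\in(\N\cup\{\infty\})^\N$, let $A_\kappa$ be the union of $\{\phi>0\}$ and, for each $l$, a rescaled copy of $H_{\kappa_l}$ in $C_{l,l,l}$. This is an up-set.

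If $g$ rationalizes $P\1_{A_\kappa}$, then $\phi\,(\1_{A_\kappa}-g)$ is nonnegative with integral zero. So $g=\1_{A_\kappa}$ outside the cells $C_{l,l,l}$. These cells have disjoint sides in every coordinate, so $g$ and $\1_{A_\kappa}$ have the same marginals on each cell separately. Hence $A_\kappa$ is a set of uniqueness if and only if $\kappa\in\N^\N$.

The map $\kappa\mapsto P\1_{A_\kappa}$ is continuous on the compact space $(\N\cup\{\infty\})^\N$. If the extreme points were a countable union of closed sets, then $\N^\N$ would be a union of compact sets $M_0,M_1,\dots$. The $l$-th coordinate is bounded on $M_l$. A sequence whose $l$-th coordinate exceeds this bound for every $l$ lies in none of the $M_l$, which is a contradiction.
\end{proof}

\end{document}
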